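\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{shred}{Sharp Shredding Lemma}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\eps{\epsilon}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cT{\mathcal{T}}
\def\Hom{\operatorname{Homeo}}
\def\Irr{\operatorname{Irr}}
\def\Lip{\operatorname{Lip}}
\def\Leb{\operatorname{Leb}}
\def\Int{\operatorname{Int}}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\def\id{\operatorname{id}}

\title{Ergodic theory of generic maps below Lipschitz regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abdenur and Andersson showed that a $C^0$ generic homeomorphism of a compact manifold of dimension $d\ge2$ is totally singular and has no physical measure, although its Birkhoff averages converge Lebesgue almost everywhere. We prove that this holds generically in the H\"older closures of the bi-Lipschitz homeomorphisms, and indeed for every modulus of continuity weaker than the Lipschitz one. This range is optimal. Throughout it, the set where Birkhoff averages diverge has Hausdorff dimension exactly $d-1$, and there is a set of full measure in which no two points have the same statistics.

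The same is true of non-invertible maps in every dimension. In the $C^0$ topology we also extend the theorem of Abdenur and Andersson to all compact connected topological manifolds of dimension at least two.
\end{abstract}

\section{Introduction}

Oxtoby and Ulam \cite{OU} proved that ergodicity is generic among volume preserving homeomorphisms. The dissipative counterpart of their theorem is due to Abdenur and Andersson \cite{AA}: for a $C^0$ generic homeomorphism of a compact smooth manifold of dimension at least two, the Birkhoff averages of continuous functions converge at Lebesgue almost every point, but no invariant measure describes a set of orbits of positive volume. Differentiable systems can behave very differently. A generic $C^1$ expanding circle map, for instance, has a unique physical measure \cite{CQ}.

Two questions arise. How much regularity can be imposed before the phenomenon found in \cite{AA} disappears? And how large is the null set on which the averages fail to converge? We answer both. Here is the H\"older case of the answer.

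\begin{theorem*}
Let $M$ be a compact connected smooth manifold of dimension $d\ge2$ and let $0<\alpha<1$. Let $f$ be generic in $\Hom(M)$, or in the bi-$\alpha$-H\"older closure of the bi-Lipschitz homeomorphisms of $M$. Then the set of points $x$ at which
\[
\frac1n\sum_{j=0}^{n-1}\varphi(f^j(x))
\]
diverges for some continuous $\varphi:M\to\RR$ has Hausdorff dimension exactly $d-1$. Moreover, $f$ is totally singular and has no physical measure.
\end{theorem*}

The dimension does not depend on $\alpha$. It is still $d-1$ for log-Lipschitz maps, and for moduli as close to the Lipschitz one as we please. At the Lipschitz modulus itself the theorem fails.

The method of \cite{AA} is to create small traps which fill almost all of $M$. We show that this can be done at arbitrarily small scales with Lipschitz constants that do not depend on the scale. There is a price: the traps must miss a fixed proportion $\eta$ of the manifold, so covering their complement gives no bound on dimension. We recover the bound dynamically. Outside the traps, our perturbation expands volume by a factor of order $1/\eta$, while it expands length by no more than the same order. This forces the points that are never trapped to form a set of codimension almost one.

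\section{Some background}

The topological dynamics of $C^0$ generic systems is described by Akin, Hurley and Kennedy \cite{AHK}, who show among other things that a Baire generic orbit of a generic homeomorphism accumulates on an adding machine. For continuous maps, Lehning \cite{Le} proved that the typical limit set has Hausdorff dimension zero.

The closest work on the ergodic side, after \cite{AA}, is that of Catsigeras and Troubetzkoy \cite{CT}. They extend almost everywhere convergence to $C^1$ manifolds with boundary, extend the absence of physical measures to generic continuous maps of such manifolds, and identify the pseudo-physical measures. Guih\'eneuf \cite{G1,G2} applies the Shredding Lemma of \cite{AA} to discretizations, and shows that the closure of the set of Lyapunov stable periodic points generically has dimension zero. Lima and Varandas \cite{LV} measure the set of divergence by entropy and metric mean dimension. These results all concern the $C^0$ topology. To our knowledge, the Hausdorff dimension of the set of divergence had not been determined even there.

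Generic dynamics in the H\"older closure of the bi-Lipschitz homeomorphisms was studied by de Faria, Hazard and Tresser \cite{FHT}. They prove a closing lemma and extend Yano's theorem \cite{Ya} that entropy is generically infinite. We know of no earlier result on the statistics of Lebesgue typical orbits in these spaces.

We borrow several ideas. The perturbation $k\circ f\circ h$, with its radial squeezing, its slicing of simplices and its transport of points between slices, comes from \cite{AA}. That small perturbations with bounded Lipschitz constant are H\"older small is used in \cite{FHT}. Inserting a horseshoe along a periodic orbit goes back to \cite{Ya}, and the crossing argument we apply to it is standard (see \cite{KY}). Bounding a dimension by an escape rate and an expansion rate is also a known device (compare \cite{SW}).

\section{The Results}

Except in Theorem \ref{theoC}(b), $M$ is a compact connected smooth manifold of dimension $d\ge1$, with or without boundary, smoothly embedded in some $\RR^N$. Distances are Euclidean and $m$ is the normalized volume of $M$. We write $\cH^s$ for Hausdorff measure and $\dim_H$ for Hausdorff dimension.

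A \emph{modulus} is a concave nondecreasing function $\theta:(0,\infty)\to(0,\infty)$. The function $t/\theta(t)$ is then nondecreasing, and we call $\theta$ \emph{sub-Lipschitz} if $t/\theta(t)\to0$ as $t\to0$. Examples are $\theta\equiv1$, the H\"older moduli $t^\alpha$ with $0<\alpha<1$, and moduli equal to $t\log(1/t)$ or $t\log\log(1/t)$ near zero. For $u:M\to\RR^N$ put
\[
\|u\|_\theta=\sup_x|u(x)|+\sup_{x\ne y}\frac{|u(x)-u(y)|}{\theta(|x-y|)} .
\]
Let $C^\theta(M)$ be the closure, for this norm, of the set of Lipschitz maps $M\to M$. Let $\Hom^\theta(M)$ be the closure of the set of bi-Lipschitz homeomorphisms of $M$ for the metric $\|f-g\|_\theta+\|f^{-1}-g^{-1}\|_\theta$. Both are complete metric spaces. For $\theta\equiv1$ the first is the space $C^0(M)$ of all continuous maps. The space $\Hom(M)$ of all homeomorphisms, with the uniform topology, is listed separately, since we do not assume that bi-Lipschitz homeomorphisms are dense in it. A property is \emph{generic} in one of these Baire spaces if it holds on a countable intersection of dense open sets.

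The \emph{Birkhoff limit} of a point $x$ is the weak* limit $\mu_x=\lim\frac1n\sum_{j<n}\delta_{f^j(x)}$. The set of points where it does not exist is denoted by $\Irr(f)$. When $\mu_x$ exists, it is an invariant measure supported in the limit set $\omega(x)$. The \emph{basin} of a measure $\mu$ is $\{x:\mu_x=\mu\}$, and $\mu$ is \emph{physical} if its basin has positive volume. A \emph{universal adding machine} is a system topologically conjugate to the translation by $1$ on $\varprojlim\ZZ/n!\ZZ$.

\begin{definition}[\cite{AA}]
A map $f$ is \emph{totally singular} if some Borel set of full measure has a preimage of measure zero. It is \emph{weird} if it is totally singular, $m(\Irr(f))=0$, and there is no physical measure.
\end{definition}

\begin{theorem}\label{theoA}
Let $\theta$ be a sub-Lipschitz modulus and let $\cC$ be one of the spaces
\[
C^\theta(M)\quad(d\ge1),\qquad \Hom^\theta(M)\quad(d\ge2),\qquad \Hom(M)\quad(d\ge2).
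\]
A generic $f\in\cC$ has the following properties.
\begin{enumerate}[(a)]
\item There is a set $E$ with $\dim_HE\le d-1$ such that, for every $x\notin E$, the limit $\mu_x$ exists and $\omega(x)$ is a universal adding machine.
\item There is a Borel set $\Lambda\subset M\setminus E$ with $m(\Lambda)=1$ and $m(f(\Lambda))=0$ such that $\omega(x)\cap\omega(y)=\emptyset$ for any two distinct points $x,y\in\Lambda$.
\end{enumerate}
In particular, $f$ is weird.
\end{theorem}

By (b), a basin contains at most one point of $\Lambda$. So the absence of physical measures takes an extreme form: off a null set, the statistics of an orbit determine its initial point.

The hypothesis on $\theta$ is necessary (Proposition \ref{threshold}). The bound in (a) is optimal as well.

\begin{theorem}\label{theoB}
Let $\cC$ be as in Theorem \ref{theoA}. For a generic $f\in\cC$,
\[
\dim_H\Irr(f)=d-1,
\]
and $\Irr(f)$ is not $\sigma$-finite for $\cH^{d-1}$.
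\end{theorem}

In the uniform topology more can be said. Part (b) below confirms the expectation, voiced in \cite{AA}, that triangulability is not needed.

\begin{theorem}\label{theoC}\
\begin{enumerate}[(a)]
\item For a generic $f$ in $C^0(M)$, or in $\Hom(M)$ with $d\ge2$, the set $\Lambda$ can be chosen with $\dim_H(M\setminus\Lambda)\le d-1$. Hence the basin of every measure has dimension at most $d-1$.
\item Let $M$ be a compact connected topological manifold of dimension $d\ge2$. Let $m$ be a non-atomic Borel probability, positive on nonempty open sets, with $m(\partial M)=0$. Then a generic $f$ in $C^0(M)$ or $\Hom(M)$ satisfies the conclusions of Theorem \ref{theoA}, with $m(E)=0$ in place of $\dim_HE\le d-1$.
\end{enumerate}
\end{theorem}

Two remarks delimit these statements.
\begin{itemize}
\item The case $\theta\equiv1$ of $C^\theta(M)$ and the case of $\Hom(M)$ contain the main theorem of \cite{AA}. Circle homeomorphisms must be excluded, since generically they do have physical measures \cite{AA}.
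\item As in \cite{FHT}, our H\"older spaces are closures of Lipschitz maps. We make no claim about the non-separable space of all $\alpha$-H\"older maps.
\end{itemize}

\section{Lipschitz, sub-Lipschitz, regular}

\subsection{The threshold}

The hypothesis on $\theta$ enters only through the following fact.

\begin{lemma}\label{interp}
Let $\theta$ be sub-Lipschitz. If $u_j\to u$ uniformly on $M$ and $\sup_j\Lip(u_j)<\infty$, then $\|u_j-u\|_\theta\to0$.
\end{lemma}

\begin{proof}
The maps $v_j=u_j-u$ have a common Lipschitz constant $L$. Separating the cases $|x-y|\le t$ and $|x-y|>t$ gives, for any $t>0$,
\[
\frac{|v_j(x)-v_j(y)|}{\theta(|x-y|)}\le\max\left\{\frac{Lt}{\theta(t)},\ \frac{2\sup|v_j|}{\theta(t)}\right\}.
\]
Take $t$ small and then $j$ large.
\end{proof}

\begin{proposition}\label{threshold}
If $\theta$ is not sub-Lipschitz, then the identity has a neighbourhood in $C^\theta(M)$, and in $\Hom^\theta(M)$, containing no weird map.
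\end{proposition}

\begin{proof}
In this case $\theta(t)$ is comparable to $t$ for $t\le\diam M$. So every $f$ close to the identity satisfies $|f(x)-f(y)|\ge\frac12|x-y|$. Preimages of null sets under $f$ are then null, and $f$ is not totally singular.
\end{proof}

The dimension formula also breaks down at $\theta(t)=t$. A circle map $f$ that is Lipschitz close to the doubling map is expanding, so a H\"older homeomorphism conjugates it to the doubling map. The set of divergence of the latter has dimension one \cite{BS}. Therefore $\dim_H\Irr(f)>0=d-1$ on an open set of maps.

\subsection{Triangulations}

Let $\Delta\subset\RR^d$ be the standard simplex. Fix a smooth triangulation of $M$ \cite{Mu}. For $\delta=1/j$, its $j$-th edgewise subdivision cuts each $d$-simplex into $j^d$ simplices. After scaling by $j$, these fall into finitely many congruence classes that do not depend on $j$ \cite{EG}. We obtain triangulations $\cT_\delta$ of $M$ and a constant $A$, independent of $\delta$, such that each $d$-simplex $R\in\cT_\delta$ has barycentric coordinates $\xi_R:\Delta\to R$ with
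\begin{equation}\label{charts}
A^{-1}\delta|u-v|\le|\xi_R(u)-\xi_R(v)|\le A\delta|u-v|.
\end{equation}
The $(d-1)$-skeleton of $\cT_\delta$ is denoted by $S$.

We use three elementary facts without further comment. First, a ball of radius $r\le\diam M$ in $M$ has measure comparable to $r^d$. Second, and as a consequence, a ball of radius $O(\delta)$ meets a bounded number of simplices of $\cT_\delta$. Third, a map that is $L$-Lipschitz on each member of a finite closed cover of $M$ is $CL$-Lipschitz, where $C$ depends only on $M$. (Follow a shortest path, jumping each time to its last point in a member of the cover.)

Call a Lipschitz map $f:M\to M$ \emph{regular} if there is a constant $C$ such that $m(f^{-1}(X))\le C\,m(X)$ for all Borel sets $X$. Bi-Lipschitz homeomorphisms are regular, and so are compositions of regular maps.

\begin{lemma}\label{regular}
If $\theta$ is sub-Lipschitz, regular maps are dense in $C^\theta(M)$.
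\end{lemma}

\begin{proof}
It suffices to approximate a Lipschitz map $f$. Composing with an embedding $M\to M\setminus\partial M$ that is $C^1$ close to the identity, we may assume by Lemma \ref{interp} that $f(M)\cap\partial M=\emptyset$. The nearest point projection $\pi$ onto $M$ is then smooth near $f(M)$. In what follows, constants do not depend on $\delta$.

Order the vertices $v$ of $\cT_\delta$ and successively choose points $w(v)\in M$ within $\delta$ of $f(v)$, subject to this rule: for each $d$-simplex $R\ni v$, the point $w(v)$ is at distance at least $\gamma\delta$ from the affine hull of the points already chosen for vertices of $R$. There are boundedly many such hulls, each of dimension at most $d-1$. They exclude a subset of measure $O(\gamma\delta^d)$ of the ball $B(f(v),\delta)$, so the choice is possible for a small fixed $\gamma>0$.

Extend $w$ to a map $M\to\RR^N$ that is affine in barycentric coordinates. Each $w(R)$ is a Euclidean simplex of diameter $O(\delta)$ and $d$-volume at least $(\gamma\delta)^d/d!$. Hence $w|R$ is bi-Lipschitz with a uniform constant.

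Now $\pi$ fixes the vertices of $w(R)$, and $D\pi$ varies by $O(\delta)$ on $w(R)$. So $(D\pi-I)e=O(\delta|e|)$ throughout $w(R)$, for every edge $e$. As $w(R)$ is uniformly nondegenerate, $\pi-\id$ is $O(\delta)$-Lipschitz on it. For small $\delta$, therefore, $\pi\circ w$ is uniformly bi-Lipschitz on each $R$. In particular it is regular. It is $O(\delta)$ close to $f$, so it tends to $f$ by Lemma \ref{interp}.
\end{proof}

By a \emph{nice} element of $\cC$ we mean a regular map if $\cC=C^\theta(M)$, a bi-Lipschitz homeomorphism if $\cC=\Hom^\theta(M)$, and any element if $\cC=\Hom(M)$. In every case the nice elements are dense.

\subsection{Two elementary moves}

Let $Q\subset\RR^d$ be a $d$-dimensional simplex or cube. A tuple of points of $Q$ is \emph{$\gamma$-spread} if its points are at distance at least $\gamma$ from each other and from $\partial Q$.

\begin{lemma}[Moving]\label{move}
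For each $\gamma>0$ there is $C=C(Q,\gamma)$ with the following property. Given $\gamma$-spread tuples $(a_i)$ and $(b_i)$ of equal length, there is a $C$-Lipschitz map $k:Q\to Q$ such that $k(a_i)=b_i$, $k|\partial Q=\id$, $k(\Int Q)\subset\Int Q$, and $\Leb(k^{-1}(X))\le C\Leb(X)$ for all Borel $X$. If $d\ge2$, then $k$ can be taken to be a $C$-bi-Lipschitz homeomorphism.
\end{lemma}

\begin{proof}
The length of the tuples is bounded in terms of $\gamma$, so we may fix it. If $d=1$, interpolate linearly. There are boundedly many pieces, and the absolute values of their slopes are bounded away from $0$ and $\infty$.

If $d\ge2$, the compactly supported diffeomorphisms of $\Int Q$ act transitively on tuples of distinct points. Any such tuple can be carried to all sufficiently close ones by $2$-bi-Lipschitz diffeomorphisms supported in small disjoint balls. Since the $\gamma$-spread tuples form a compact set, a fixed reference tuple can be carried to each of them with a uniform bi-Lipschitz constant. Compose one such map with the inverse of another.
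\end{proof}

\begin{lemma}[Squeezing]\label{squeeze}
Let $p\in\Delta$ with $\dist(p,\partial\Delta)\ge\gamma>0$, and write $\Delta_p(t)=p+t(\Delta-p)$. For $c,\eta\in(0,\frac12)$ there is a homeomorphism $h$ of $\Delta$, fixing $p$ and every point of $\partial\Delta$, such that $h(\Delta_p(1-\eta))=\Delta_p(c)$ and
\[
\Lip(h)\le\frac C\eta,\qquad\Lip(h^{-1})\le C,\qquad
\det Dh\ge\frac1{C\eta}\ \text{ a.e. on }\Delta\setminus\Delta_p(1-\eta).
\]
Here $C$ depends on $d$, $\gamma$ and $c$, but not on $\eta$.
\end{lemma}

\begin{proof}
Let $t(x)$ be the least $t\ge0$ with $x\in\Delta_p(t)$. This function is piecewise affine, with $|\nabla t|\le1/\gamma$, $\nabla t\cdot(x-p)=t$ and $|x-p|\le t\diam\Delta$. Let $\sigma:[0,1]\to[0,1]$ interpolate linearly the values $\sigma(0)=0$, $\sigma(1-\eta)=c$, $\sigma(1)=1$. Put $\lambda(t)=\sigma(t)/t$ and
\[
h(x)=p+\lambda(t(x))(x-p).
\]
Almost everywhere,
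\[
Dh=\lambda I+(\sigma'-\lambda)\,\frac{x-p}{t}\otimes\nabla t,\qquad\det Dh=\lambda^{d-1}\sigma'.
\]
We have $c\le\lambda\le1$ and $c\le\sigma'\le1/\eta$, with $\sigma'\ge1/(2\eta)$ for $t>1-\eta$. This gives the first and third estimates. The inverse of $h$ has the same form, with $\sigma^{-1}$ in place of $\sigma$. Both $\sigma^{-1}(t)/t$ and $(\sigma^{-1})'(t)$ are at most $1/c$, which gives the second.
\end{proof}

\section{Proof of Theorem \ref{theoA}}

The theorem rests on a stronger form of the Shredding Lemma of \cite{AA}. We write $\cH^s_\infty(X)$ for the infimum of $\sum_i(\diam U_i)^s$ over all countable open covers $\{U_i\}$ of $X$. If $\cH^s_\infty(X)=0$, then $\dim_HX\le s$.

\begin{shred}
Let $\cC$ be as in Theorem \ref{theoA}, let $n\ge1$ and put $\eps=2^{-n}$. There is a dense set of nice maps $g\in\cC$, each of which admits the following data: a finite family $\cD$ of pairwise disjoint closed topological $d$-balls of diameter less than $\eps$, with union $V$; a subfamily $\cD^0$, with union $V^0$; and a map $\tau:\cD\to\cD$. These satisfy:
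\begin{enumerate}[i)]
\item $g(D)\subset\Int\tau(D)$ for every $D\in\cD$;
\item the length of every cycle of $\tau$ is divisible by $n!$;
\item $m(V^0)>1-\eps$ and $m(g(V))<\eps$;
\item if $\tau$ leads $D,D'\in\cD^0$ into the same cycle, then $\diam(D\cup D')<\eps$;
\item the set $K=\{x:g^j(x)\notin\Int V\text{ for all }j\ge0\}$ has $\cH_\infty^{d-1+\eps}(K)<\eps$.
\end{enumerate}
\end{shred}

Note that i) implies $K\cap V=\emptyset$. We derive the theorem first and prove the lemma afterwards.

\begin{proof}[Proof of Theorem \ref{theoA}]
With $\cD$, $\cD^0$ and $\tau$ held fixed, properties i)--v) persist under uniformly small perturbations of $g$. For i) this follows from compactness, and for iii) from outer regularity of $m$. For v), let $U$ be the union of an open cover witnessing the inequality. By compactness, every point of $M\setminus U$ enters $\Int V$ within a bounded time. The same is then true for nearby maps, so their sets $K$ still lie in $U$.

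A generic $f\in\cC$ therefore satisfies i)--v) for every $n$, with sets $V_n$, $V_n^0$, $K_n$. Put
\[
E=\bigcup_l\bigcap_{n\ge l}K_n,\qquad\Lambda=\bigcup_l\bigcap_{n\ge l}V^0_n .
\]
These sets are disjoint. Let $s>d-1$. The covers given by v) consist of sets of diameter less than one, so $\cH^s_\infty(K_n)<2^{-n}$ for large $n$. Hence $\cH^s_\infty(\bigcap_{n\ge l}K_n)=0$ for every $l$, and $\dim_HE\le d-1$.

Let $x\notin E$. For infinitely many $n$, the orbit of $x$ enters $V_n$ and eventually follows a cycle of disjoint balls $D_1,\dots,D_{q_n}$ of diameter less than $2^{-n}$. If $\varphi$ is continuous, it follows that $(\varphi(f^j(x)))_j$ is eventually uniformly close to a periodic sequence, with an error that tends to zero with $2^{-n}$. So its averages converge, and $\mu_x$ exists.

The sets $\omega(x)\cap D_i$ form a clopen partition of $\omega(x)$ which $f$ permutes cyclically. The mesh of these partitions tends to zero, so along a subsequence each refines the previous one. Sending a point to the sequence of atoms that contain it conjugates $f|\omega(x)$ to the translation by $1$ on $\varprojlim\ZZ/q_n\ZZ$. By ii) this is a universal adding machine. This proves (a).

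By iii) and the Borel--Cantelli lemma, $m(\Lambda)=1$. The $\sigma$-compact set $f(\Lambda)$ lies in $\bigcup_l\bigcap_{n\ge l}f(V_n)$, which is null. Let $x\ne y$ belong to $\Lambda$, and take $n$ so large that $x,y\in V_n^0$ and $|x-y|>2^{-n}$. By iv), their orbits end up in different cycles of balls. The unions of these cycles are disjoint compact sets, so $\omega(x)\cap\omega(y)=\emptyset$. This proves (b).

Finally, $M\setminus f(\Lambda)$ has full measure and its preimage misses $\Lambda$, so $f$ is totally singular. Each basin meets $\Lambda$ in at most one point, so no measure is physical. Thus $f$ is weird.
\end{proof}

\begin{proof}[Proof of the Sharp Shredding Lemma for $C^\theta(M)$ and $\Hom^\theta(M)$]
Fix a nice $f\in\cC$. For all small $\delta$ we construct $g=k\circ f\circ h$, where $h$ and $k$ preserve each simplex of $\cT_\delta$. The parameters are fixed in the following order: the shape of the slices, then $\gamma$, then $c$, then $\eta$. Only then do we let $\delta\to0$. Constants, including those implicit in $O(\cdot)$, may depend on $f$, on $n$ and on parameters already fixed. They never depend on $\delta$ or on a parameter still to be chosen.

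\subsection*{Thick and thin slices}

Cover $M$ by sets $Z_1,\dots,Z_J$ of diameter less than $\eps/2$. A \emph{label} is an element $\ell=(j,i)$ of $\{1,\dots,J\}\times\ZZ/n!\ZZ$.

Cut one edge of $\Delta$ into a long interval, followed by one short interval for each label. Join each interval to the vertices of $\Delta$ that are not on this edge. This cuts $\Delta$ into a thick simplex and a thin simplex for each label. Their images under $\xi_R$ cut each $d$-simplex $R\in\cT_\delta$ into a \emph{thick tile} $R_0$ and \emph{thin tiles} $R_\ell$. By (\ref{charts}), we can choose the short intervals, independently of $\delta$, so that the thin tiles have total measure less than $\eps/2$.

The thin tile $R_\ell$ carries the label $\ell$. The thick tile $R_0$ receives a label $(j,0)$ such that $Z_j$ meets $R_0$. Each tile $P$ has a chart $\xi_P:\Delta\to P$ satisfying (\ref{charts}) with a larger constant, and we write $\partial P=\xi_P(\partial\Delta)$. In particular $m(P)$ is comparable to $\delta^d$.

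\subsection*{Centres}

We claim that, for some $\gamma>0$, we can choose a point $p_P$ in each tile $P$ so that
\[
\dist(p_P,\partial P)\ge\gamma\delta,\qquad\dist(f(p_P),S)\ge\gamma\delta,\qquad|f(p_P)-f(p_{P'})|\ge\gamma\delta\quad(P\ne P').
\]
Observe first that only boundedly many tiles have an image meeting a given ball of radius $O(\delta)$. Indeed, $f$ is Lipschitz, so it maps all these tiles into a single ball of radius $O(\delta)$. Since $f$ is regular, the preimage of that ball has measure $O(\delta^d)$.

Now choose the points one at a time, with $\gamma<1$. The set $f(P)$ lies in a ball $B$ of radius $O(\delta)$. Only boundedly many simplices, and boundedly many points $f(p_{P'})$ already chosen, come within $\delta$ of $B$. So the second and third conditions exclude a subset of $B$ of measure $O(\gamma\delta^d)$, whose preimage also has measure $O(\gamma\delta^d)$. The first condition excludes a further $O(\gamma\delta^d)$. For small $\gamma$ the total is less than $m(P)$, which proves the claim.

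\subsection*{Routing}

Suppose that $P$ has label $(j,i)$ and that $f(p_P)$ lies in the $d$-simplex $R$. Define
\[
\tau(P)=R_{(j,i+1)}.
\]
There is a uniform bound on the number of tiles $P$ with $f(p_P)\in R$. Fix that many distinct interior points in each thin simplex of $\Delta$. Using their images under the charts $\xi_R$, choose distinct points $b_P\in\tau(P)$. After decreasing $\gamma$, which we now fix, these points are at distance at least $\gamma\delta$ from each other, and $\dist(b_P,\partial\tau(P))\ge\gamma\delta$.

In the chart $\xi_R$, the points $f(p_P)\in R$ and the corresponding points $b_P$ form $(\gamma/A)$-spread tuples. Applying Lemma \ref{move} in every $R$ gives a map $k:M\to M$, preserving each $R$ and equal to the identity on $S$, with
\[
k(f(p_P))=b_P\quad\text{for every tile }P.
\]
This map is Lipschitz and regular, with constants independent of $\delta$. If $d\ge2$, it is a bi-Lipschitz homeomorphism, again with a uniform constant.

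\subsection*{Trapping}

Apply Lemma \ref{squeeze} in the chart of each tile $P$, with $p=\xi_P^{-1}(p_P)$. The resulting maps glue to a bi-Lipschitz homeomorphism $h$ of $M$. Put
\[
D_P=\xi_P(\Delta_p(1-\eta)),\qquad g=k\circ f\circ h.
\]
The map $g$ is nice. Let $\cD$ consist of all the balls $D_P$ and $\cD^0$ of those coming from thick tiles, and set $\tau(D_P)=D_{\tau(P)}$. The balls are disjoint, since each lies in the interior of its own tile.

The set $h(D_P)=\xi_P(\Delta_p(c))$ has diameter $O(c\delta)$. So $g(D_P)$ is a connected set of diameter $O(c\delta)$ containing $b_P$. There are $O(\delta^{-d})$ tiles, whence $m(g(V))=O(c^d)$. Fix $c$ so small that $m(g(V))<\eps$ and $\diam g(D_P)<\gamma\delta/2$. Then $g(D_P)$ lies in $\tau(P)$, at distance at least $\gamma\delta/2$ from its boundary.

For any tile $P$, the set $P\setminus\Int D_P$ lies within $O(\eta\delta)$ of $\partial P$ and has measure $O(\eta\delta^d)$. So i) and iii) hold when $\eta$ is small.

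The map $\tau$ adds one to the second coordinate of the label, which gives ii). It preserves the first coordinate, so two thick tiles that lead to the same cycle meet the same set $Z_j$. This gives iv), and the bound on the diameters of the balls, once $\delta$ is small.

\subsection*{Escape}

It remains to prove v). Let $G=M\setminus V$. Lemma \ref{squeeze} gives $m(G\cap h^{-1}(X))=O(\eta)\,m(X)$ for every Borel set $X$. Since $k\circ f$ is regular with uniform constants, there is $C\ge1$, \emph{independent of $\eta$ and $\delta$}, such that
\begin{equation}\label{key}
m(G\cap g^{-1}(X))\le C\eta\,m(X)\qquad\text{and}\qquad\Lip(g)\le C/\eta .
\end{equation}
We now fix $\eta$, small enough for the previous step and such that $C^2\eta^\eps<1$.

Put $G_0=M$ and $G_{j+1}=G\cap g^{-1}(G_j)$. Thus $G_j$ consists of the points $x$ with $x,g(x),\dots,g^{j-1}(x)\in G$. By (\ref{key}),
\[
m(G_j)\le(C\eta)^j.
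\]
We may assume $K\ne\emptyset$. The set $K$ is compact, forward invariant and disjoint from $V$, so $r=\dist(K,V)>0$. Let $r_j=r(\eta/C)^j$. By the Lipschitz bound in (\ref{key}), every open ball of radius $r_j$ centred on $K$ lies in $G_j$.

A maximal disjoint family of such balls therefore has $O((C\eta)^jr_j^{-d})$ members, and the balls with doubled radii cover $K$. Hence
\[
\cH^{d-1+\eps}_\infty(K)=O\big((C\eta)^jr_j^{\eps-1}\big)=r^{\eps-1}\,O\big((C^{2-\eps}\eta^\eps)^j\big).
\]
Letting $j\to\infty$ shows that the left-hand side is zero. This proves v).

Finally, let $\delta\to0$. The maps $h$ and $k$ move points by $O(\delta)$, so $g\to f$ uniformly, while $\Lip(g)\le C/\eta$ stays bounded. In the invertible case, $g^{-1}=h^{-1}\circ f^{-1}\circ k^{-1}$ likewise tends uniformly to $f^{-1}$ with bounded Lipschitz constant. By Lemma \ref{interp}, $g\to f$ in $\cC$.
\end{proof}

\begin{proof}[Proof of the Sharp Shredding Lemma in the uniform topology]
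The remaining case is $\Hom(M)$. It is simpler, since no control of distortion is needed. For use in Section \ref{secC} we treat $C^0(M)$ at the same time (without requiring $g$ to be nice), and we obtain the stronger property
\begin{enumerate}
\item[v$'$)] $\cH_\infty^{d-1+\eps}(M\setminus V^0)<\eps$.
\end{enumerate}
It implies v), because $K\cap V=\emptyset$.

Fix any $f$. This time we fix $\delta$ first. We take it small compared with $\eps$, and so small that $k\circ f\circ h$ is as close to $f$ as desired whenever $h$ and $k$ preserve each simplex of $\cT_\delta$. The skeleton $S$ is a compact null set of dimension $d-1$. So it has an open neighbourhood $W$ with $m(W)<\eps$ and $\cH^{d-1+\eps}_\infty(W)<\eps$. Form labelled tiles as before, with the thin ones so thin that they lie in $W$.

Choose points $p_P\in\Int P$ whose images under $f$ are distinct and lie outside $S$. For a homeomorphism this is possible because $f^{-1}(S)$ is nowhere dense. For a continuous map, choose the points $p_P$ first. Then move their images by an arbitrarily small modification of $f$, using a bump function and a convex chart around each $f(p_P)$.

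Define $\tau$, distinct points $b_P\in\Int\tau(P)$, and $k$ as before, now with no requirement of uniformity. By continuity, for small $c$ each compact set $k(f(\xi_P(\Delta_p(c))))$ lies in $\Int\tau(P)$, and the union of these sets has measure less than $\eps$. As $\eta\to0$, the sets $\Int D_P$ exhaust $\Int P$. So for small $\eta$ the map $g=k\circ f\circ h$ satisfies i), and $M\setminus V^0\subset W$. This gives iii) and v$'$). Properties ii) and iv) follow from the labels as before.
\end{proof}

\section{Proof of Theorem \ref{theoB}}

Theorem \ref{theoA} gives $\dim_H\Irr(f)\le d-1$ generically. We show that the lower bound holds on a dense open set.

Let $Q=[-1,1]^d$ and let $z$ be the last coordinate. Put $(t_1,t_2,t_3,t_4)=(-\frac12,-\frac14,\frac14,\frac12)$, and call $W_i=Q\cap\{z=t_i\}$ the $i$-th \emph{wall}. We say that $f$ has a \emph{horseshoe} if there are a smooth chart identifying a subset of $M$ with $Q$, and an integer $q\ge1$, such that
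\begin{enumerate}[H1)]
\item $f^q(Q)\subset\Int Q$, and $f^i(Q)\cap Q=\emptyset$ for $0<i<q$;
\item $z\circ f^q<-\frac12$ on $W_1\cup W_4$, and $z\circ f^q>\frac12$ on $W_2\cup W_3$.
\end{enumerate}
This is an open condition in the uniform topology.

\begin{proposition}\label{dense}
Maps with a horseshoe are dense in $\cC$.
\end{proposition}

\begin{proof}
By item i) of the Sharp Shredding Lemma and Brouwer's theorem, it suffices to approximate a nice map $f$ with a periodic point $x\notin\partial M$. Let $q$ be its least period. In a smooth chart centred at $x$, put $F_r(y)=r^{-1}f^q(ry)$ for small $r>0$.

Suppose first that $\cC$ is $C^\theta(M)$ or $\Hom^\theta(M)$. Then $F_r$ is Lipschitz on $Q$ and satisfies $\Leb(Q\cap F_r^{-1}(X))\le C\Leb(X)$, with constants independent of $r$. In particular $F_r(Q)\subset\rho Q$ for some fixed $\rho\ge2$.

For a small fixed $\gamma$, we can successively choose a $\gamma$-spread tuple $a_1,\dots,a_4$ in $\frac12Q$ whose images under $F_r$ are at mutual distance at least $\gamma$. Indeed, each choice has to avoid only a set of measure $O(\gamma^d)$. Also fix distinct points $b_1,\dots,b_4\in\Int Q$ with $z(b_1),z(b_4)<-\frac12$ and $z(b_2),z(b_3)>\frac12$.

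We use four maps of $\RR^d$, each equal to the identity outside $2\rho Q$:
\begin{itemize}
\item a diffeomorphism $h_1$ equal to $(y,z)\mapsto(cy,z)$ on $Q$, where $0<c<1$;
\item a map $h_2$ supported in $Q$, given by Lemma \ref{move}, with $h_2(0,t_i)=a_i$;
\item a diffeomorphism $k_1$ equal to the homothety of ratio $1/(2\rho)$ on $\rho Q$;
\item a map $k_2$ supported in $Q$, given by Lemma \ref{move}, with $k_2(k_1(F_r(a_i)))=b_i$.
\end{itemize}
Both $h_1$ and $k_1$ are obtained by flowing along a linear vector field multiplied by a bump function. The map $k_2\circ k_1\circ F_r\circ h_2$ sends $Q$ into $\Int Q$ and $(0,t_i)$ to $b_i$, and its Lipschitz constant is bounded independently of $r$. So we can fix $c$, independently of $r$, such that $k_2\circ k_1\circ F_r\circ h_2\circ h_1$ satisfies the inequalities in H2).

Conjugate $h_2\circ h_1$ and $k_2\circ k_1$ by the homothety of ratio $r$, and extend them by the identity. This gives maps $h,k:M\to M$ supported in $U=2\rho rQ$. Put $g=k\circ f\circ h$. For small $r$ we have $f^i(U)\cap U=\emptyset$ when $0<i<q$. Hence, on $rQ$,
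\[
g^i=f^i\circ h\quad(0<i<q),\qquad g^q=k\circ f^q\circ h .
\]
Thus $g$ has a horseshoe on $rQ$. As $r\to0$, the maps $h$ and $k$ tend uniformly to the identity with bounded Lipschitz constants. When $d\ge2$ they are homeomorphisms, and the same holds for their inverses. By Lemma \ref{interp}, $g\to f$ in $\cC$.

If $\cC=\Hom(M)$, use the same construction with any four distinct points $a_i\in\Int Q$, allowing $\rho$ and $c$ to depend on $r$. Since $f^q$ is continuous, we can choose $\rho$ so that $\rho r\to0$. The support $U$ then shrinks to $x$, and $g\to f$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoB}]
Let $f$ have a horseshoe. Let $H_0\subset Q$ be the closed slab between $W_1$ and $W_2$, and $H_1$ the one between $W_3$ and $W_4$. Call a path in $Q$ \emph{crossing} if it meets both $\{z\le-\frac12\}$ and $\{z\ge\frac12\}$. A crossing path has a subpath in $H_0$ joining its two walls, and likewise one in $H_1$. By H1) and H2), the images of these subpaths under $f^q$ are again crossing.

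For $a\in\{0,1\}^{\mathbb N}$ consider the compact set
\[
X_a=\{x\in Q:f^{qj}(x)\in H_{a_j}\text{ for all }j\ge0\}.
\]
By induction and compactness, $X_a$ meets every vertical segment $\{y\}\times[-1,1]$. So it projects onto $[-1,1]^{d-1}$, and $\cH^{d-1}(X_a)>0$.

By H1), there is a continuous function $\varphi$ equal to $1$ on $H_1$ and to $0$ on $H_0\cup\bigcup_{0<i<q}f^i(Q)$. For $x\in X_a$,
\[
\frac1{ql}\sum_{j=0}^{ql-1}\varphi(f^j(x))=\frac1{ql}\sum_{j=0}^{l-1}a_j .
\]
The right-hand side diverges, as $l\to\infty$, for uncountably many sequences $a$. Thus $\Irr(f)$ contains uncountably many disjoint compact sets of positive $\cH^{d-1}$ measure. So it is not $\sigma$-finite for $\cH^{d-1}$, and it has dimension at least $d-1$. Proposition \ref{dense} and Theorem \ref{theoA} complete the proof.
\end{proof}

\section{Proof of Theorem \ref{theoC}}\label{secC}

\begin{proof}[Proof of (a)]
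In the uniform topology we obtained property v$'$), which does not involve the map and so persists under perturbation. A generic $f$ therefore satisfies i)--iv) and v$'$) for every $n$. Define $\Lambda$ as in the proof of Theorem \ref{theoA}. For $s>d-1$ and all large $l$,
\[
\cH^s_\infty(M\setminus\Lambda)\le\sum_{n\ge l}\cH^s_\infty(M\setminus V_n^0)\le\sum_{n\ge l}2^{-n}.
\]
Hence $\dim_H(M\setminus\Lambda)\le d-1$. Every basin is contained in the union of $M\setminus\Lambda$ and one point.
\end{proof}

\begin{proof}[Proof of (b)]
We use the following combination of Brown's mapping theorem with the homeomorphic measures theorem of Oxtoby and Ulam \cite[Chapter 9]{AP}. \emph{For $M$ and $m$ as in the statement, there is a continuous surjection $\Phi:[0,1]^d\to M$ that carries Lebesgue measure to $m$ and maps the open cube homeomorphically onto $M\setminus\Phi(\partial[0,1]^d)$.}

Fix a metric on $M$. Take a fine triangulation of the cube, and use the images of its simplices under $\Phi$ in place of $\cT_\delta$. They have small diameter. The image $S$ of the skeleton is closed and null, hence nowhere dense. On the interior of each simplex, $\Phi$ is a homeomorphism onto an open subset of $M$. A homeomorphism of the cube that fixes its boundary pointwise descends to a homeomorphism of $M$, because $\Phi$ is a quotient map whose nontrivial fibres lie in that boundary. So $h$ and $k$ can be built on the cube and pushed down to $M$.

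Apart from the estimate of $\cH^{d-1+\eps}_\infty(W)$, which we omit, the proof of the Sharp Shredding Lemma in the uniform topology uses only these facts and the absence of atoms. It therefore gives a dense set of maps satisfying i)--iv), and these properties are open.

A generic $f$ thus satisfies i)--iv) for every $n$. Define $\Lambda$ as before and put $E=M\setminus\Lambda$. Every point of $\Lambda$ lies in $V_n$ for all large $n$. So the proof of Theorem \ref{theoA}, which used v) only to bound $\dim_HE$, gives all the remaining conclusions.
\end{proof}

\end{document}
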